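\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\LARGE\textbf{The targets of differentiable approximation\\[1mm] by piecewise-regular maps}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $1\leq l\leq k$. We determine the real algebraic varieties $W$, singular or not, for which every $\C^l$ map from a compact subset of a real algebraic variety into $W$ is a $\C^l$ limit of piecewise-regular maps of class $\C^k$. They are the varieties which are $\C^k$ manifolds and have a piecewise-regular local parametrization of class $\C^1$ at each point. For nonsingular $W$ the property is thus independent of $l$ and $k$. In that case the approximating maps can be built from pieces of bounded degree, with the optimal rate of convergence.
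\end{abstract}

\section{Introduction}\label{intro}
Real algebraic varieties and regular maps are understood as in \cite{BCR}. We realize source and target varieties as algebraic sets $V\subset\R^n$ and $W\subset\R^p$; the notions below do not depend on these embeddings. Topological terms refer to the Euclidean topology. The components of a submanifold may have different dimensions.

Regular maps are in general too rigid to approximate continuous ones. Kucharz \cite{Ku} introduced the larger class of piecewise-regular maps (see Section \ref{prm}) and showed that they approximate continuous maps into spheres and Grassmannians. Bilski \cite{Bi1} obtained approximating maps of class $\C^k$ for spheres. The later results concern the following property of the target.

\begin{definition}
Let $L\subset\R^n$ be compact. A map $f:L\to\R^p$ is of \emph{class} $\C^l$ if it has a $\C^l$ extension $F:\R^n\to\R^p$. Put
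$$\|f\|_l=\inf_F\,\max_{|\gamma|\leq l}\,\sup_L|\partial^\gamma F|,$$
where $F$ runs over these extensions. This norm defines the $\C^l$ topology of \cite[Section 2.3]{BK1}. For integers $0\leq l\leq k$, we say that $W$ has \emph{property} $\AP(l,k)$ if the piecewise-regular maps of class $\C^k$ are dense in $\C^l(L,W)$ for every compact subset $L$ of every real algebraic variety.
\end{definition}

The main theorem of Bilski and Kucharz \cite{BK1}, in the form given in \cite[Theorem 2.8]{BK1}, says that uniformly rational varieties have $\AP(l,k)$ for all $l\leq k$. In \cite{BK2} they extended this to uniformly retract rational varieties, and these include all nonsingular retract rational varieties by a theorem of Banecki \cite{Ban}. To our knowledge, this is the largest class of targets for which the case $l\geq1$ has been treated in the literature. On polyhedra, \cite{BK2} also prescribes the cells on which the approximating map is regular; we do not generalize that feature.

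Here we replace these sufficient conditions by one that is also necessary.

\begin{definition}
Let $k\geq1$. A \emph{piecewise-regular chart of class} $\C^k$ at $y\in W$ is a piecewise-regular map $\phi:B\to W$, defined on an open ball in some $\R^m$, which is a $\C^k$ immersion into $\R^p$ and a homeomorphism onto an open neighborhood of $y$ in $W$. We call $W$ \emph{piecewise parametrizable} if it has such a chart of class $\C^1$ at each point.
\end{definition}

No rationality is required of the inverse of a chart. We can now state the main theorem.

\begin{theorem}\label{main}
For any real algebraic variety $W\subset\R^p$ and any integer $k\geq1$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $W$ has $\AP(l,k)$ for every $l$ with $0\leq l\leq k$.
\item[(b)] $W$ has $\AP(l,k)$ for some $l$ with $1\leq l\leq k$.
\item[(c)] $W$ is a $\C^k$ submanifold of $\R^p$ and is piecewise parametrizable.
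\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
A nonsingular variety $W$ has $\AP(l,k)$ for all $l\leq k$ if and only if it has $\AP(1,1)$, and if and only if it is piecewise parametrizable. This is the case if every point of $W$ is the image of a point at which some regular map from a Zariski open subset of a Euclidean space to $W$ is a submersion.
\end{corollary}

The last condition holds for all smooth cubic hypersurfaces of dimension at least $2$ and all homogeneous spaces of linear real algebraic groups. It does not imply retract rationality (see Section \ref{examples}).

Neither half of (c) implies the other. The curve $x_2^3=x_1^{3k+1}$ is a $\C^k$ submanifold of $\R^2$. It has no piecewise-regular chart at the origin, since along such a chart $x_1$ would vanish to order $1$ and $x_2$ to a fractional order. It does have $\AP(0,k)$, because $t\mapsto(t^3,t^{3k+1})$ is a homeomorphism; so $l=0$ must be excluded from (b). On the other hand, the singular real surface
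$$\{(z,w)\in\mathbf{C}^2:\ w\bar z=z^{k+2},\ |w|^2=|z|^{2k+2}\}$$
is the graph of $z^{k+2}/\bar z$, a piecewise-regular function of class $\C^k$ but not $\C^{k+1}$. Hence it has $\AP(k,k)$ but not $\AP(1,k+1)$.

The irreducible components of a nonsingular piecewise parametrizable variety are clearly unirational. We have not been able to decide whether the converse holds. By Theorem \ref{main}, the approximation problem for nonsingular unirational targets is exactly this local question.

The proof in \cite{BK1} glues local approximations by applying the regular inverse of a chart. Our charts have only semialgebraic inverses. We therefore glue along curved walls whose position encodes the values of these inverses, and we use Newton's method to match derivatives along the walls. Making algebraic functions rational on a hypersurface by displacing it is related to the generic projection argument of \cite[Proposition 2.2]{Ban}. The construction also gives a sharp quantitative result, Theorem \ref{rate}.

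Section \ref{prelim} contains examples and tools. Theorem \ref{main} is proved in Section \ref{proofs}, and the rate of approximation is treated in Section \ref{rates}.

\section{Preliminaries}\label{prelim}
From now on $k\geq1$. We use two forms of the \L ojasiewicz inequality \cite[Proposition 2.6.4, Corollary 2.6.7]{BCR}. Let $\delta$ be a continuous semialgebraic function on a closed semialgebraic set $X$. If $a$ is continuous and semialgebraic on $\{\delta\neq0\}$, then $\delta^Na$ extends continuously to $X$ for large $N$. If $X$ is compact and $a$ is continuous and semialgebraic on $X$ and vanishes on $\{\delta=0\}$, then $|a|^N\leq C|\delta|$ for some $N,C$.

\subsection{Piecewise parametrizable varieties}\label{examples}
Call a nonsingular variety \emph{uniformly unirational} if it satisfies the last condition of Corollary \ref{cor}. Restricting submersions to small balls in affine subspaces, we see that such a variety is piecewise parametrizable. The following varieties are uniformly unirational.\medskip

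\noindent(a) Uniformly retract rational varieties, since a retraction is a submersion along the retract.\medskip

\noindent(b) Malleable varieties, in particular homogeneous spaces of linear real algebraic groups \cite{BoK}. Indeed, the restriction of a dominating spray to a fiber is a submersion at the origin.\medskip

\noindent(c) Real loci $W$ of smooth projective cubic hypersurfaces of dimension at least $2$. By \cite{Kol} there is a dominant rational map $\phi$ from some $\R^m$ to $W$. Fix $y\in W$. The projection from $y$ has degree two. Hence, for general $z$, the line through $y$ and $\phi(z)$ meets $W$ in three distinct points $y,\phi(z),y'$, and $\phi$ is a submersion at $z$. The birational involution defined by the projection from $y'$ is a local isomorphism at $\phi(z)$ and sends this point to $y$. Compose it with $\phi$. (These involutions are used in \cite{KZ} to construct sprays.)\medskip

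A cubic surface with two connected components is not retract rational, because compact nonsingular retract rational varieties are connected.

\subsection{Piecewise-regular maps}\label{prm}
We recall the definitions of \cite{Ku}. A map from a subset $X\subset V$ to $W$ is \emph{regular} if it extends to a regular map into $W$ on a Zariski open neighborhood of $X$ in the Zariski closure of $X$. A continuous map $X\to W$ is \emph{piecewise-regular} if $V$ has a finite partition into Zariski locally closed strata $S$ such that the map is regular on each connected component of each $X\cap S$. One may always take $V=\R^n$, and restrictions of piecewise-regular maps are piecewise-regular.

A map on a semialgebraic set $X$, continuous or not, will be called \emph{piecewise rational} if $X$ is a finite union of semialgebraic sets on each of which the map is a quotient of polynomials with nowhere vanishing denominator. This class is closed under composition and arithmetic operations. On semialgebraic sets, the piecewise-regular maps are exactly the continuous piecewise rational ones: stratify $\R^n$ according to which of the polynomials describing the pieces vanish (cf.\ \cite[Proposition 2.1]{Bi2}).

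A \emph{generalized point} of a semialgebraic set $X$ is a point $a$ of the extension of $X$ to a real closed field $R\supset\R$. Semialgebraic maps can be evaluated at $a$, and we may take for $R$ the real closure of $\R(a)$. By \emph{compactness} we mean the following property of the real spectrum \cite[Sections 7.1, 7.2]{BCR}: if every generalized point of $X$ belongs to some member of a family of semialgebraic sets, then finitely many members cover $X$.

\begin{lemma}\label{criterion}
A semialgebraic function $f$ on $X$ is piecewise rational if and only if $f(a)\in\R(a)$ for every generalized point $a$ of $X$. The partial derivatives of a piecewise rational $\C^1$ function on an open set are piecewise rational.
\end{lemma}
\begin{proof}
The first assertion follows by compactness. For the second, adjoin to $R$ a positive element $t$ infinitesimal over $R$. The quotient $(f(a+te_j)-f(a))/t$ lies in $\R(a)(t)$ and is infinitely close to $\partial_jf(a)$. Thus $\partial_jf(a)$ is its value at $t=0$, which lies in $\R(a)$.
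\end{proof}

\begin{lemma}\label{unity}
Let $\Omega=O_1\cup\dots\cup O_r$, where the $O_i\subset\R^n$ are open and semialgebraic. There are piecewise rational $\C^k$ functions $\chi_i\geq0$ on $\Omega$ such that $\sum\chi_i=1$ and $\chi_i$ vanishes near $\Omega\setminus O_i$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.7.2]{BCR}, $O_i$ is a finite union of sets $\{P_1>0,\dots,P_s>0\}$. Adding the corresponding products $\prod_j\max(0,P_j)^{k+1}$ gives a piecewise rational $\C^k$ function $\zeta_i\geq0$ which is positive exactly on $O_i$. Divide the functions $\max(0,2r\zeta_i-\sum_j\zeta_j)^{k+1}$ by their sum.
\end{proof}

The existence of a continuous extension in the next lemma is due to Bilski \cite[Corollary 1.4]{Bi2}. We give a direct proof.

\begin{lemma}\label{tietze}
Let $f$ be a continuous piecewise rational function on $S\subset\R^n$.
\begin{itemize}
\item[(a)] If $S$ is open and $\varepsilon>0$ is a continuous semialgebraic function on $S$, then $|g-f|<\varepsilon$ for some piecewise rational $\C^k$ function $g$ on $S$.
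\item[(b)] If $S$ is closed, then $f$ has a continuous piecewise rational extension to $\R^n$ which is $\C^k$ outside $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Partition $S$ into semialgebraic sets $X_1,\dots,X_r$ such that $Q_i\neq0$ and $f=f_i:=P_i/Q_i$ on $X_i$.

(a) The open sets $\{x\in S:Q_i\neq0,\ |f_i-f|<\varepsilon\}$ cover $S$. Take $g=\sum\chi_if_i$ with $\chi_i$ from Lemma \ref{unity}.

(b) We use induction on $\dim S$, the empty set being trivial. Let $S_i$ be the interior of $X_i$ in $S$. The set $T=S\setminus\bigcup S_i$ is closed and lies in $\bigcup(\overline{X_i}\setminus X_i)$, so $\dim T<\dim S$. Let $f_0$ be the extension of $f|_T$ given by induction. Let $\hat f$ be a continuous semialgebraic extension of $f$ to $\R^n$ \cite[Proposition 2.6.9]{BCR}, and put $\delta=\min(1,\dist(\cdot,T))$. Each $S_i$ is closed in $\Omega=\R^n\setminus T$. Apply Lemma \ref{unity} to the cover of $\Omega$ by $O_0=\Omega\setminus S$ and
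$$O_i=\{x\in\Omega:Q_i\neq0,\ |f_i-\hat f|<\delta\}\setminus\textstyle\bigcup_{j\neq i}S_j\qquad(i\geq1).$$
The $\C^k$ function $\sum_{i\geq0}\chi_if_i$ equals $f$ on $S\cap\Omega$ and differs from $\hat f$ by at most $\delta+|f_0-\hat f|$. Hence it extends continuously by $f$ on $T$.
\end{proof}

\subsection{Newton's method along a closed set}
The next lemma says that an implicit function which is piecewise rational on a closed set agrees there, to high order, with a piecewise rational map.

\begin{lemma}\label{newton}
Let $\emptyset\neq\Sigma\subset X\subset\R^N$ be compact semialgebraic sets and $\sigma$ a semialgebraic $\C^1$ map from an open neighborhood of $X$ to $\R^m$. Let $E(x,z)$ and $H(x,z)$ be piecewise rational $\C^1$ maps from an open neighborhood of the graph of $\sigma$ to $\R^m$ and to $W\subset\R^p$, respectively. Assume that
\begin{itemize}
\item[(1)] $E(x,\sigma(x))=0$ and $\partial_zE(x,\sigma(x))$ is invertible for all $x$;
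\item[(2)] $E$ and $H$ are $\C^k$ near $(x,\sigma(x))$ for $x\in X\setminus\Sigma$;
\item[(3)] $\sigma|_\Sigma$ is piecewise rational.
\end{itemize}
Then $\Sigma$ has a neighborhood $X'$ in $X$ with the following property. For every $A\geq2$ there is a piecewise rational map $\Psi:X'\to W$ such that, on the interior of $X'$ in $\R^N$, the difference $\Psi-H(\cdot,\sigma)$ is $\C^k$ and
$$|\partial^\gamma(\Psi-H(\cdot,\sigma))|\leq\dist(\cdot,\Sigma)^A\qquad(|\gamma|\leq k).$$
\end{lemma}
\begin{proof}
Put $\delta=\min(\frac12,\dist(\cdot,\Sigma))$. By Lemmas \ref{criterion} and \ref{tietze}(b), the restrictions to $\Sigma$ of $\sigma$ and $\partial_zE(\cdot,\sigma)^{-1}$ have continuous piecewise rational extensions $\zeta$ and $M$ which are $\C^k$ outside $\Sigma$. The function
$$q(x)=\max\{\|I-M(x)\partial_zE(x,z)\|:\ |z-\sigma(x)|\leq|\zeta(x)-\sigma(x)|+\delta(x)\}$$
is continuous and semialgebraic near $\Sigma$, and zero on $\Sigma$. Choose a compact semialgebraic neighborhood $X'$ of $\Sigma$ in $X$ near which $q$ is defined and less than $\frac12$. By the \L ojasiewicz inequality, $q\leq\delta^c$ on $X'$ for some $c>0$.

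All estimates below are on $Y=X'\setminus\Sigma$. Near $Y$, the map $\sigma$ is $\C^k$ by the implicit function theorem. Every continuous semialgebraic function on $Y$ is bounded by a power of $1/\delta$. Call a sequence $(a_j)$ \emph{negligible} if, for every $A$, we have $|a_j|\leq\delta^A$ for all large $j$. Negligible sequences are closed under sums, products, and multiplication by continuous semialgebraic functions on $Y$.

Every open semialgebraic neighborhood of the graph of $\sigma|_Y$ in $Y\times\R^m$ contains a set $\{|z-\sigma(x)|\leq\delta(x)^B\}$. Indeed, the reciprocal of the distance from $(x,\sigma(x))$ to its complement in $X'\times\R^m$ is bounded by a power of $1/\delta$. Applying this to the sets $\{|G(x,z)-G(x,\sigma(x))|<\delta(x)^A\}$, we obtain:
\begin{itemize}
\item[$(*)$] If $G$ is continuous and semialgebraic near the graph of $\sigma|_Y$ and $z_j-\sigma$ is negligible, then $G(\cdot,z_j)-G(\cdot,\sigma)$ is negligible.
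\end{itemize}
We can also fix $B\geq1$ such that $E$ and $H$ are $\C^k$ near $\{x\in Y,\ |z-\sigma(x)|\leq\delta(x)^B\}$.

Let $\mathcal Nz=z-M\,E(\cdot,z)$. If $|z-\sigma|\leq|\zeta-\sigma|+\delta$, then $|\mathcal Nz-\sigma|\leq q|z-\sigma|$ by the mean value inequality. Hence some iterate $\mathcal N^j\zeta$ is within $\delta^{B+1}$ of $\sigma$. Applying Lemma \ref{tietze}(a) to it, we get a piecewise rational $\C^k$ map $z_0$ near $Y$ with $|z_0-\sigma|\leq\delta^B$. The maps $z_j=\mathcal N^jz_0$ are piecewise rational and $\C^k$ near $Y$, and $e_j=z_j-\sigma$ is negligible.

We show by induction on $|\gamma|\leq k$ that $\partial^\gamma e_j$ is negligible. Let $|\gamma|\geq1$, and let $G$ be $E$ or $H$. By the chain rule, $\partial^\gamma[G(\cdot,z)]$ is the sum of $\partial_zG(\cdot,z)\partial^\gamma z$ and a universal polynomial in the derivatives of $G$ at $(\cdot,z)$ and the derivatives of $z$ of order less than $|\gamma|$. So $(*)$ and the induction hypothesis give
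\begin{equation}\label{chain}
\partial^\gamma[G(\cdot,z_j)-G(\cdot,\sigma)]=\partial_zG(\cdot,z_j)\,\partial^\gamma e_j+\text{a negligible sequence},
\end{equation}
and all lower derivatives of $G(\cdot,z_j)-G(\cdot,\sigma)$ are negligible. With $G=E$, the Leibniz rule yields
$$\partial^\gamma e_{j+1}=(I-M\,\partial_zE(\cdot,z_j))\,\partial^\gamma e_j+b_j,$$
where $b_j$ is negligible. Given $A$, choose $i$ with $|b_j|\leq\delta^{A+2}$ for $j\geq i$. Then
$$|\partial^\gamma e_j|\leq q^{j-i}|\partial^\gamma e_i|+2\delta^{A+2}\leq\delta^A$$
for large $j$, which completes the induction.

By \eqref{chain}, the derivatives of order at most $k$ of $H(\cdot,z_j)-H(\cdot,\sigma)$ are bounded by $\delta^A$ for some $j$. Put $\Psi=H(\cdot,z_j)$ on $Y$ and $\Psi=H(\cdot,\sigma)$ on $\Sigma$. Since $A\geq2$, each of these derivatives, extended by zero, has zero differential at the points of $\Sigma$ interior to $X'$. The lemma follows.
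\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}
We first improve charts of class $\C^1$ to charts of class $\C^k$. Write $x=(x',x_m)\in\R^{m-1}\times\R$. Call a function $u:\R^{m-1}\to\R$ \emph{isolated} if there is a polynomial $Q(x',T)$, monic in $T$, whose coefficients are piecewise rational $\C^k$ functions on $\R^{m-1}$, with the following property: for each $x'$, the number $u(x')$ is a simple root, $|u(x')-1|<\frac14$, and all other complex roots have modulus less than $\frac14$. Such a function is semialgebraic and $\C^k$.

\begin{lemma}\label{isolated}
Let $\varphi$ be a piecewise rational $\C^1$ diffeomorphism between open subsets of $\R^m$, with inverse $h$. Let $S$ be a compact semialgebraic subset of the domain of $h$, contained in the zero set of a polynomial monic in $x_m$. Then there are isolated functions $u_1,\dots,u_r$ such that
$$h(a)\in\R(a,u_1(a'),\dots,u_r(a'))^m$$
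for every generalized point $a$ of $S$.
\end{lemma}
\begin{proof}
By compactness, it suffices to find such functions for a single $a$. We use induction on the transcendence degree of $\R(a)$ over $\R$. If it is zero, then $a$ is real and there is nothing to prove.

Otherwise the real closure $R$ of $\R(a)$ is non-archimedean. It is algebraic over $K=\R(a')$. Having finite transcendence degree, $R$ has a largest proper convex subring $\mathcal O$. This is a valuation ring of rank one which defines the order topology, and the powers of any element of its maximal ideal $\mathfrak m$ tend to $0$. The residue field is real closed and has smaller transcendence degree than $R$. Denote residues by a bar. Compact semialgebraic sets are described by weak inequalities, so they are preserved by taking residues. Thus $\bar a$ is a generalized point of $S$. By the same remark for graphs, continuous semialgebraic maps on compact sets commute with residues.\smallskip

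\emph{Step 1.} Let $u_1,\dots,u_r$ be given by the induction hypothesis for $\bar a$, and put $F=\R(a,u_1(a'),\dots,u_r(a'))$. We show that $h(a)$ lies in the closure of $F^m$.

Evaluating at $a$ a rational expression for $h(\bar a)$ gives $z_0\in F^m$ such that the coordinates of $z_0-h(a)$ lie in $\mathfrak m$. On the ball $|z-h(a)|\leq|z_0-h(a)|$ in $R^m$, the matrix $d\varphi(z)$ has a constant invertible residue. Therefore the maximum $q$ of $\|I-d\varphi(z_0)^{-1}d\varphi(z)\|$ on this ball lies in $\mathfrak m$. The points
$$z_{j+1}=z_j-d\varphi(z_0)^{-1}(\varphi(z_j)-a)$$
stay in the ball and satisfy $|z_j-h(a)|\leq q^j$. They lie in $F^m$ by Lemma \ref{criterion}.\smallskip

\emph{Step 2.} Let $K^*$ be the closure of $K$ in $R$. We show that $h(a)\in F(v)^m$ for some $v\in K^*$.

Let $\hat K\subset\hat R$ be the completions, so that $K^*=\hat K\cap R$. The field $\hat R$ is formally real because its residue field is. Hence $R$ is algebraically closed in $\hat R$, and $K^*$ is algebraically closed in $\hat K$. As $R/K^*$ is algebraic, $\hat K$ and $R$ are linearly disjoint over $K^*$. The finite extension $\hat KF$ of $\hat K$ is complete. By Step 1, the coordinates of $h(a)$ therefore lie in $\hat KF\cap R=K^*F$. The primitive element theorem gives $v$.\smallskip

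\emph{Step 3.} It remains to find an isolated function $u$ with $K(u(a'))=K(v)$.

The residue map is not injective on $\R[a']$, since the transcendence degree drops. So there is a polynomial $t\geq0$ on $\R^{m-1}$ with $0\neq t(a')\in\mathfrak m$. Let $v=v_1,\dots,v_d$ be the conjugates of $v$ over $K$. For $c=(c_0,\dots,c_{d-1})$ put
$$Q_c(T)=T^d-T^{d-1}+\textstyle\sum_jc_jT^j.$$
Fix a real $\varepsilon>0$ such that, for $|c|\leq\varepsilon$, one root of $Q_c$ lies in the disc $|T-1|<\frac14$ and the other $d-1$ lie in the disc $|T|<\frac14$.

The polynomial $\prod_{j>1}(T-v_j)/(v-v_j)$ has coefficients in $K^*$. Approximating them, we get $\ell\in K[T]$ such that $|\ell(v)-1|<\frac14$ and
$$\textstyle\prod_j(T-\ell(v_j))=Q_c(T),\qquad c\in K^d,\quad|c|\leq t(a')/2.$$
Write $c=A(a')/B(a')$ with $A,B$ polynomial, and choose $e$ with $|B(a')|\geq t(a')^e$. Then $a'$ is a generalized point of
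$$Z=\{0<t\leq\varepsilon/2,\ |B|\geq t^e,\ |A/B|\leq t/2\}.$$
This set is closed in $\Omega=\{t>0\}$ and lies in the open set $O=\{B\neq0,\ |A/B|<t<\varepsilon\}$. Apply Lemma \ref{unity} to the cover $O,\ \Omega\setminus Z$. Multiply $A/B$ by the first function and extend by zero. The result is a piecewise rational map $\tilde c$ on $\R^{m-1}$ which is $\C^k$ on $\Omega$ and satisfies $|\tilde c|\leq\min(t,\varepsilon)$ and $\tilde c(a')=c$.

The polynomial $3T^2-2T^3$ maps each of the two discs into itself, and fixes $0$ and $1$ with zero derivative. Let $\theta$ be its $N$th iterate. Let $\Gamma$ be the polynomial map such that the roots of $Q_{\Gamma(c)}$ are the images under $\theta$ of the roots of $Q_c$. For real $c\to0$, the roots of $Q_c$ are within $O(|c|^{1/d})$ of those of $Q_0$, so $\Gamma(c)=O(|c|^{2^N/d})$. Thus $\Gamma$ vanishes at $0$ to arbitrarily high order as $N$ grows. The derivatives of $\tilde c$ of order at most $k$ are locally $O(t^{-N_0})$ for a fixed $N_0$. For large $N$, those of $\Gamma\circ\tilde c$ are therefore locally $O(t^2)$, and $\Gamma\circ\tilde c$ is $\C^k$ on $\R^{m-1}$.

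The root $u(x')$ of $Q_{\Gamma(\tilde c(x'))}$ near $1$ is an isolated function. Its value $u(a')=\theta(\ell(v))$ differs from $\theta(\ell(v_j))$ for $j>1$, so it generates $K(v)$.
\end{proof}

\begin{proposition}\label{smoothing}
Let $W$ be a $\C^k$ submanifold of $\R^p$ having a piecewise-regular chart $\phi$ of class $\C^1$ at $y$. Then it has one of class $\C^k$ at $y$.
\end{proposition}
\begin{proof}
We may assume that the dimension $m$ of the chart is positive. Choose a linear map $\pi:\R^p\to\R^m$ whose restriction to a neighborhood of $y$ in $W$ is a $\C^k$ diffeomorphism onto an open set, with inverse $\psi$. After shrinking the chart, $\varphi=\pi\circ\phi$ is a piecewise rational $\C^1$ diffeomorphism, and its inverse $h$ satisfies $\phi\circ h=\psi$.

Let $D$ be a closed ball about $\pi(y)$ in the domain of $h$. Let $S$ consist of $\pi(y)$ and the points $x\in D$ such that $\phi$ is not $\C^k$ near $h(x)$. It is a compact semialgebraic set of dimension less than $m$. After a rotation of $\R^m$, it lies in the zero set of a polynomial $P$ monic in $x_m$. Let $C>0$ bound the complex roots of $P(x',\cdot)$ for $x\in S$.

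Take $u_1,\dots,u_r$ from Lemma \ref{isolated}, with defining polynomials $Q_1,\dots,Q_r$. Put $u=5C\sum u_i$, and consider the $\C^k$ diffeomorphism
$$\tau(x)=(x',x_m+u(x')).$$
Let $a$ be a generalized point of $S$, and $g$ an automorphism of the algebraic closure $R(\sqrt{-1})$ of $\R(\tau(a))$ over this field. Then $g$ permutes the roots of $P(a',\cdot)$ and of each $Q_i(a',\cdot)$. If it moved some $u_i(a')$, the real part of $u(a')-gu(a')$ would exceed $5C/2$. But this difference equals $ga_m-a_m$, whose modulus is at most $2C$. Hence $\R(\tau(a))$ contains all $u_i(a')$, and so also $a_m$ and the coordinates of $h(a)$. By Lemma \ref{criterion}, the map
$$\sigma(x)=(h(\tau^{-1}(x)),u_1(x'),\dots,u_r(x'))$$
is piecewise rational on $\Sigma=\tau(S)$.

Apply Lemma \ref{newton} with $X=\tau(D)$, unknowns $(z,t)\in\R^m\times\R^r$, $H=\phi(z)$, and
$$E=\big(\varphi(z)-(x',\,x_m-5C\textstyle\sum t_i),\ Q_1(x',t_1),\dots,Q_r(x',t_r)\big).$$
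The Jacobian matrix in $(z,t)$ is block triangular and invertible along the graph of $\sigma$, and (2) holds by the definition of $S$. Moreover, $H(\cdot,\sigma)=\psi\circ\tau^{-1}$ is $\C^k$. We obtain a piecewise rational $\C^k$ map into $W$, defined near $\tau(\pi(y))\in\Sigma$, with the same $1$-jet at this point as $\psi\circ\tau^{-1}$. Its restriction to a small ball is the required chart.
\end{proof}

The next lemma encodes any semialgebraic map in one continuous function.

\begin{lemma}\label{primitive}
For every semialgebraic map $h:\R^p\to\R^m$ there is a continuous semialgebraic function $u:\R^p\to\R$ such that $(y,u(y))\mapsto h(y)$ is piecewise rational on the graph of $u$.
\end{lemma}
\begin{proof}
Let $a$ be a generalized point of $\R^p$, and $R$ the real closure of $K=\R(a)$. Let $F\subset R(\sqrt{-1})$ be a finite Galois extension of $K$ containing $\sqrt{-1}$ and the coordinates of $h(a)$. Let $c\in\mathrm{Gal}(F/K)$ be complex conjugation, and let $b$ generate a normal basis of $F/K$. Since $2\re(gb)=gb+cgb$, two distinct conjugates of $b$ have the same real part only if $c$ interchanges them. Replace $b$ by a conjugate with the largest real part, and put $v=(b+cb)/2$. Then $\re(gv)<v$ for $g\notin\{1,c\}$. In particular, $K(v)=F\cap R$ contains the coordinates of $h(a)$. After multiplying $v$ by a suitable square in $\R[a]$, its minimal polynomial is $P(a,T)$ for some monic $P\in\R[y][T]$.

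Let $\lambda(y)$ be the largest real part of a root of $P(y,\cdot)$. This function is continuous and semialgebraic on $\R^p$. For suitable polynomials $A,B$, the point $a$ belongs to the semialgebraic set on which
\begin{itemize}
\item[(i)] $\lambda(y)$ is a root of $P(y,\cdot)$, and no other root has real part $\lambda(y)$;
\item[(ii)] $B(y)\neq0$ and $h(y)=A(y,\lambda(y))/B(y)$.
\end{itemize}
By compactness, finitely many such sets $X_j$, with data $P_j,\lambda_j$, cover $\R^p$. Put $u=\sum\lambda_j$.

Now let $a$ be a generalized point of $X_i$, and let $g$ be an automorphism of $R(\sqrt{-1})$ over $\R(a,u(a))$. Each $\lambda_j(a)$ is the mean of two roots of $P_j(a,\cdot)$, possibly equal, so $\re(g\lambda_j(a))\leq\lambda_j(a)$. Since $g$ fixes the sum, all these inequalities are equalities. By (i), $g$ fixes $\lambda_i(a)$, and by (ii) it fixes $h(a)$. Lemma \ref{criterion} completes the proof.
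\end{proof}

\begin{lemma}\label{models}
Let $W$ satisfy condition (c) of Theorem \ref{main}, let $W_0\subset W$ be compact, and let $n\geq1$. There are open balls $U_1,\dots,U_r\subset\R^p$ whose union $U$ contains $W_0$, a $\C^k$ map $\rho:U\to W$ fixing $W\cap U$ pointwise, a continuous semialgebraic function $u:\R^p\to\R$, and $\eta>0$, with the following property. For every $A\geq2$ there are piecewise rational $\C^k$ maps
$$\Psi_i:\{(y,w)\in U_i\times\R^n:\ \max_j|w_j-u(y)|<\eta\}\to W$$
such that
\begin{equation}\label{flat}
|\partial^\gamma(\Psi_i(y,w)-\rho(y))|\leq\min_j|w_j-u(y)|^A\qquad(|\gamma|\leq k).
\end{equation}
If $W$ is nonsingular, then $\rho$ is $\C^{k+1}$.
\end{lemma}
\begin{proof}
Identify a subspace of $\R^p$ with the orthogonal projection onto it. The map $y\mapsto T_yW$ extends continuously from $W_0$ to a compact semialgebraic neighborhood in $\R^p$. By \cite[Theorem 1.1]{BK1} for Grassmannians, the extension is uniformly close to a piecewise-regular $\C^{k+1}$ field of projections $\Pi$. (The parts of $W_0$ along which $W$ has different dimensions are treated separately.) We may thus assume that $\Pi(y)$ maps $T_yW$ isomorphically onto the range of $\Pi(y)$ for $y\in W_0$.

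By the implicit function theorem and compactness of $W_0$, for $y$ near $W_0$ there is a unique point $\rho(y)\in W$ near $y$ with $\Pi(y)(\rho(y)-y)=0$. The map $\rho$ is semialgebraic and fixes the points of $W$. It is $\C^k$, and $\C^{k+1}$ if $W$ is nonsingular.

Let $y_0\in W_0$. Proposition \ref{smoothing} gives a piecewise-regular $\C^k$ chart $\phi$ at $y_0$, say of dimension $m$. Choose a linear map $\pi:\R^p\to\R^m$ which is injective on the range of $\Pi(y_0)$. Near $y_0$, the map $\sigma=\phi^{-1}\circ\rho$ solves the piecewise rational $\C^k$ equation
$$E(y,z):=\pi\,\Pi(y)(\phi(z)-y)=0,$$
and $\partial_zE$ is invertible along its graph. Cover $W_0$ by finitely many balls $U_i$ such that data $\phi_i,\sigma_i,E_i$ of this kind exist near $\overline{U_i}$.

Extend each $\sigma_i|_{\overline{U_i}}$ by zero, and apply Lemma \ref{primitive} to $(\sigma_1,\dots,\sigma_r)$ to get $u$. Put
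$$X_i=\{(y,w):\ y\in\overline{U_i},\ \max_j|w_j-u(y)|\leq1\},$$
and let $\Sigma_i\subset X_i$ be the set where $w_j=u(y)$ for at least one $j$. The map $(y,w)\mapsto\sigma_i(y)$ is piecewise rational on $\Sigma_i$. On $X_i$, the distance to $\Sigma_i$ is at most $\min_j|w_j-u(y)|$. Now apply Lemma \ref{newton} with $E=E_i$ and $H=\phi_i(z)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} The implication (a)$\Rightarrow$(b) is trivial.\medskip

(c)$\Rightarrow$(a). Let $L\subset\R^n$ be compact, $0\leq l\leq k$, and $f\in\C^s(L,W)$ with $s\geq l$. Here $s=l$ suffices; larger $s$ will be used in Section \ref{rates}. Let $F$ be a compactly supported $\C^s$ extension of $f$. Apply Lemma \ref{models} to a compact set $W_0\supset f(L)$. Below, $N$ is a large integer, and $C$ denotes constants independent of $N$.\smallskip

\emph{Splines.} Choose a $\C^k$ function $\beta\geq0$ on $\R$ which vanishes outside $(-1,1)$, is polynomial on $[-1,0]$ and on $[0,1]$, and satisfies $\sum_{\mu\in\mathbf Z}\beta(t-\mu)=1$. For $\nu\in\mathbf Z^n$ put
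$$\beta_\nu(x)=\prod_j\beta(Nx_j-\nu_j),\qquad I_\nu=\{x:\ \max_j|Nx_j-\nu_j|<1\}.$$
Let $T_\nu$ be the Taylor polynomial of order $s$ of $F$ at $\nu/N$, and set
$$b=\sum_\nu\beta_\nu T_\nu,\qquad v=\sum_\nu\beta_\nu\,u(F(\nu/N)).$$
Since $b-F=\sum\beta_\nu(T_\nu-F)$, Taylor's formula gives
\begin{equation}\label{spline}
|\partial^\gamma(b-F)|\leq C\omega_NN^{l-s}\qquad(|\gamma|\leq l),
\end{equation}
where $\omega_N\to0$ is the largest oscillation on a cube $I_\nu$ of a derivative of $F$ of order $s$. The numbers $\varepsilon_N=1/N+\sup|v-u\circ b|$ tend to $0$. If $s\geq1$, then $\varepsilon_N\leq CN^{-c}$ for some $c>0$. Indeed, $|b-F(\nu/N)|\leq C/N$ on $I_\nu$, and $u$ is H\"older continuous on compact sets by the \L ojasiewicz inequality. Fix $A\geq2$, with $cA\geq s+1$ if $s\geq1$, and take the corresponding maps $\Psi_i$. They do not depend on $N$.\smallskip

\emph{Walls.} For $j=1,\dots,n$ define
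$$w_j(x)=v(x)+\varepsilon_N\sum_{\mu\in\mathbf Z}(-1)^\mu\beta(Nx_j-\mu),\qquad a_j=w_j-u\circ b.$$
Then $|a_j|<2\varepsilon_N$, and $(-1)^\mu a_j>0$ on the hyperplane $Nx_j=\mu$. Put
$$S=\{a_1\cdots a_n=0\},\qquad P_\nu=\{x\in I_\nu:\ (-1)^{\nu_j}a_j(x)\geq0\text{ for all }j\}.$$
Each $P_\nu$ is compact, because on each face of $I_\nu$ one of the inequalities fails. Hence $\partial P_\nu\subset S$. The sets $P_\nu$ cover $\R^n$: if $Nx_j$ is an integer, take it as $\nu_j$; otherwise take one of the two adjacent integers, of suitable parity. If $P_\nu$ meets $P_{\nu'}$ and $\nu\neq\nu'$, then $|\nu_j-\nu'_j|=1$ for some $j$. Therefore $P_\nu\cap P_{\nu'}\subset S$.\smallskip

\emph{Gluing.} Let $J$ be the finite set of $\nu$ such that $I_\nu$ meets $L$. Then $P=\bigcup_{\nu\in J}P_\nu$ is a neighborhood of $L$. For large $N$ we have $2\varepsilon_N<\eta$, and for each $\nu\in J$ the set $b(I_\nu)$ lies in some ball $U_{i(\nu)}$. The map
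$$g_\nu=\Psi_{i(\nu)}\circ(b,w_1,\dots,w_n):I_\nu\to W$$
is piecewise rational and $\C^k$. By \eqref{flat}, all derivatives of $g_\nu-\rho\circ b$ of order at most $k$ vanish on $S\cap I_\nu$. So the formulas $g|_{P_\nu}=g_\nu$ define a piecewise rational map $g:P\to W$. The map equal to $g_\nu-\rho\circ b$ on $P_\nu$ and to zero elsewhere is $\C^k$, since $\partial P_\nu\subset S$. The sum of these maps is $g-\rho\circ b$, so $g$ is $\C^k$ in the interior of $P$. Thus $g|_L$ is a piecewise-regular map of class $\C^k$.

The derivatives of $b$ and $w_j$ of order $i\leq l$ are $O(N^i)$. Since $\rho\circ F=f$ on $L$, the chain rule and \eqref{flat} give
\begin{equation}\label{error}
\|g-f\|_l\leq C\varepsilon_N^AN^l+\|\rho\circ b-\rho\circ F\|_l.
\end{equation}
The first term is $O(N^{l-s-1})$ if $s\geq1$, and it tends to $0$ if $s=l=0$. The second tends to $0$ by \eqref{spline}. This proves (a).\medskip

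(b)$\Rightarrow$(c). Fix $y\in W$; we may assume $y=0$. Let $T\subset\R^p$ be a $\C^l$ submanifold of least dimension $m$ containing a neighborhood of $y$ in $W$. If $m=0$, then $y$ is isolated and has a trivial chart. Otherwise we may assume that $T$ is the image of a $\C^l$ map $\psi$, defined on a ball about $0$ in $\R^m$, with $\pi\circ\psi=\mathrm{id}$ for a linear map $\pi$. Let $W_1\subset T$ be a compact semialgebraic neighborhood of $y$ in $W$, and put $Z=\pi(W_1)$. By minimality of $m$:
\begin{itemize}
\item[$(**)$] A $\C^l$ function which vanishes on a neighborhood of $0$ in $Z$ has zero differential at $0$.
\end{itemize}

We first show that $Z$ has interior points arbitrarily close to $0$. Let $\xi(t)=(e^t,e^{t^2},\dots,e^{t^m})$. The analytic functions $t,\xi_1,\dots,\xi_m$ are algebraically independent, so every arc of the curve $(\xi(t),t)$ is Zariski dense in $\R^{m+1}$. Define
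$$L=\{(z+\xi(t),t):\ z\in Z,\ 0\leq t\leq1\},\qquad f(z+\xi(t),t)=\psi(z).$$
Given $\varepsilon>0$, choose a piecewise-regular $\C^k$ map $g:L\to W$ with $\|g-f\|_l<\varepsilon$. Let $\Phi$ be a $\C^l$ extension of $g-f$ whose derivatives of order at most $l$ are bounded by $\varepsilon$ on $L$.

One of the strata of $\R^{m+1}$ associated with $g$ is Zariski open and dense. It contains a point $x_0=(\xi(t_0),t_0)$ with $0<t_0<1$. As $L$ is locally connected, $g$ is regular on a neighborhood of $x_0$ in $L$. This neighborhood is Zariski dense in $\R^{m+1}$. On it, $g$ therefore agrees with a regular map $G$ from a Zariski open subset of $\R^{m+1}$ to $W$. Put $G_0(z)=G(z+\xi(t_0),t_0)$. The map
$$z\mapsto G_0(z)-\psi(z)-\Phi(z+\xi(t_0),t_0)$$
vanishes near $0$ in $Z$. By $(**)$, the $1$-jets of $G_0$ and $\psi$ at $0$ differ by $O(\varepsilon)$. So, for small $\varepsilon$, the map $G_0$ immerses a neighborhood of $0$ in $\R^m$ into $W$, arbitrarily close to $y$. The claim follows.

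Next we show that $Z$ is a neighborhood of $0$. Take a small open ball $B$ about $0$ such that $\psi(Z\cap B)$ is open in $W$. Suppose $B\not\subset Z$, and triangulate $\overline B$ compatibly with $Z$. Both $Z\cap B$ and $B\setminus Z$ have interior points. Hence some $(m-1)$-simplex is a common face of an $m$-simplex in $Z$ and an $m$-simplex not in $Z$. At an interior point of this face the local homology of $Z$ vanishes. This contradicts Sullivan's theorem that $\chi(W,W\setminus\{y'\})$ is odd for every $y'\in W$ \cite[Theorem 11.2.2]{BCR}. Thus $B\subset Z$.

Finally, let $B'$ be a smaller concentric ball. Approximate $\psi|_{\overline{B'}}$ in the $\C^l$ topology by a piecewise-regular $\C^k$ map $g$ into $W$. As $l\geq1$, the map $\pi\circ g$ is $\C^1$ close to the identity. So it maps $B'$ diffeomorphically onto a neighborhood of $0$. Since $g=\psi\circ\pi\circ g$, the map $g|_{B'}$ is a piecewise-regular chart of class $\C^k$ at $y$. This gives both parts of (c).\qed

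\section{Rate of approximation}\label{rates}
Composing splines with a smooth retraction is a known way to approximate manifold-valued maps at the same rate as vector-valued ones (see \cite{GHSS}). The resulting maps, such as $\rho\circ b$ above, are in general not piecewise rational. We show that requiring rational pieces of bounded degree does not affect the rate.

\begin{definition}
A map $g:L\to\R^p$ is of \emph{type} $(M,D)$ if $L$ is covered by at most $M$ sets $Y$ with two properties. Each $Y$ is defined by at most $D$ polynomial equations and inequalities of degree at most $D$. On $Y\cap L$, the components of $g$ are quotients of polynomials of degree at most $D$ with nowhere vanishing denominators.
\end{definition}

\begin{theorem}\label{rate}
Let $W$ be nonsingular and piecewise parametrizable. Let $W_0\subset W$ and $L\subset V$ be compact, and $d=\dim V\geq1$. Let $0\leq l\leq k$ and $s>l$ be integers, and let $r>0$. Denote by $\mathcal F$ the set of maps $L\to W_0$ having a $\C^s$ extension to $\R^n$ whose derivatives of orders $1,\dots,s$ are bounded by $r$.
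\begin{itemize}
\item[(a)] There are constants $C,D$ such that, for all $f\in\mathcal F$ and $M\geq C$, some piecewise-regular $\C^k$ map $g:L\to W$ of type $(M,D)$ satisfies
$$\|g-f\|_l\leq CM^{-(s-l)/d}.$$
\item[(b)] Let $V=\R^d$, $L=[0,1]^d$ and $l\geq1$, and let $W_0$ contain a $\C^\infty$ embedded arc. For every $D$ there is $c>0$ such that, for each $M\geq1$, some $f\in\mathcal F$ satisfies $\|g-f\|_l\geq cM^{-(s-l)/d}$ for all $\C^l$ maps $g$ of type $(M,D)$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Multiply the extensions by a fixed cutoff function, and repeat the proof of (c)$\Rightarrow$(a). Its constants, the maps $\Psi_i$, and the lower bound on $N$ can be chosen independently of $f\in\mathcal F$, and $\omega_N$ is uniformly bounded. Since $\rho$ is $\C^{l+1}$, estimates \eqref{spline} and \eqref{error} give $\|g-f\|_l\leq CN^{l-s}$.

Each $I_\nu$ is a union of $2^n$ cubes on which $(b,w)$ is polynomial, of degree bounded independently of $N$ and $f$. Intersect the pieces of the maps $\Psi_i$ with the $2^n$ sets given by the conditions $\pm(w_j-u(y))\geq0$. This yields a fixed finite family of semialgebraic sets. Pulling it back by $(b,w)$ on these cubes shows that $g$ is of type $(C|J|,D)$ with $D$ fixed. A bounded subset of $V$ can be covered by $O(N^d)$ balls of radius $1/N$ \cite[Chapter 5]{YC}, so $|J|=O(N^d)$. Take for $N$ the integer part of a small constant times $M^{1/d}$.

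(b) After renumbering coordinates, there is a $\C^\infty$ map $\alpha$ from a neighborhood of $0\in\R$ to $W_0$ with $\alpha_1(t)=\alpha_1(0)+t$. For a small fixed $\kappa>0$ and all $\lambda\geq1$, the map
$$f(x)=\alpha\big(\kappa\lambda^{-s}\textstyle\sum_j\cos\lambda x_j\big)$$
belongs to $\mathcal F$, and $\partial_j^lf_1=\kappa\lambda^{l-s}\cos(\lambda x_j+l\pi/2)$.

Suppose that $g$ is of type $(M,D)$ and $\|g-f\|_l<\kappa\lambda^{l-s}$. Let $Y$ be a piece, and $Y^\circ$ the interior of $Y\cap L$. Project the sets $Y^\circ\cap\{\partial_j^lg_1\geq0\}$ and $Y^\circ\cap\{\partial_j^lg_1\leq0\}$ to the $x_j$-axis. The projections belong to a semialgebraic family depending only on $d,l,D$, so they consist of a bounded number of intervals. The first contains no minimum point of $\cos(\lambda x_j+l\pi/2)$, and the second no maximum point. Hence each interval has length at most $2\pi/\lambda$.

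It follows that $Y\cap L$ has volume at most $(C'/\lambda)^d$, where $C'\geq1$ depends only on $d,l,D$. Since the pieces cover $L$, we get $\lambda\leq C'M^{1/d}$. The choice $\lambda=2C'M^{1/d}$ thus proves (b).
\end{proof}

\end{document}
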